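\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\CE}{\mathbb{CE}_2}
\newcommand{\CEh}{\mathbb{CE}_2^{\mathrm{HS}}}
\newcommand{\CEc}{\mathbb{CE}_2^{\mathrm{emb}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\va}{\mathbf 1}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
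\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\head}[1]{\medskip\begin{center}\textbf{#1}\end{center}}

\begin{document}

\begin{center}
{\LARGE\bf Unitary vertex operator algebras, Wick frames\\[2mm]
and the Hilbert--Schmidt 2-disk operad}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{\large Abstract}
We prove that every simple unitary vertex operator algebra has a canonical
ind-Hilbert space completion which is an algebra over the operad $\CEh$ of
holomorphic disk embeddings with square-integrable Grunsky kernels. This extends
Moriwaki's theorem on the affine Heisenberg vertex algebra and confirms his
expectation for all chiral theories. No rationality, finite generation, energy
bound or strong locality is assumed. For every nontrivial theory the result is
sharp in two ways: no embedding outside $\CEh$ acts boundedly on the completion,
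and some embeddings in $\CEh$ are unbounded on the full Hilbert space.

\tableofcontents

\head{\large Introduction}

A unitary vertex operator algebra (VOA) $V$ has a formal product
$Y(a,z)b=\sum_m a(m)b\,z^{-m-1}$ and a Hilbert space completion $H_V$
\cite{DL,CKLW}. Geometrically, the product belongs to configurations of disks.
Let $\CEc(n)$ be the set of tuples $\phi=(\phi_1,\dots,\phi_n)$ of injective
holomorphic maps $\bD\to\bD$ with disjoint images. These sets form an operad.
Inserting $v_j\in V$ at $\phi_j(0)$ in the coordinate $\phi_j$ defines a linear map
\begin{equation}\label{intro_rho}
\rho_\phi:V^{\otimes n}\longrightarrow H_V .
\end{equation}
To compose these maps one needs a completion of $V$ on which they are continuous.
Locally convex and bornological completions were constructed by Huang and
Bruegmann \cite{Hu2,Br}. Continuity for the norm of $H_V$ is a harder question,
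and the closest earlier results are the following two.

Moriwaki \cite{Mo1} introduced a suboperad $\CEh$, recalled below, and proved that
it acts on the completion $\Sym A^2(\bD)$ of the affine Heisenberg VOA $M(0)$, by
operators which are bounded at each finite particle number. Such algebras are the
coefficients of his conformally flat factorization homology \cite{Mo2}. He expects
every unitary (full) VOA to have a completion of this kind \cite[Section 3]{Mo1}.

Henriques and Tener \cite{HT2} proved that \eqref{intro_rho} is bounded for the
norm of $H_V$ when $V$ comes from a conformal net and $\phi$ is an embedding of
closed disks, smooth up to the boundary. They also proved that this boundedness
is equivalent to strong locality of $V$ \cite{HT3}. Strong locality is known in
many cases \cite{CKLW} and has been announced for all strongly rational unitary
VOAs \cite{OA}, but in general it is a conjecture.

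The first aim of this paper is to prove Moriwaki's theorem for all simple unitary
VOAs. The second is to show that the operad cannot be enlarged and that the
completion cannot be replaced by $H_V$.

\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
 & \textbf{VOA} & \textbf{Embeddings} & \textbf{Bounded on}\\
\midrule
\cite{Mo1} & $M(0)$ & $\CEh$ & each step of a filtration\\
\cite{HT2,HT3} & strongly local & smooth & $H_V$\\
Theorem \ref{thm_A} & any simple unitary & $\CEh$ & each step of a filtration\\
\bottomrule
\end{tabular}
\end{center}

\head{0.1. The ind-Hilbert space completion of a unitary VOA}

The operad $\CEh$ consists of the $\phi\in\CEc(n)$ for which the functions
\[
F_{\phi_j}(z,w)=\frac{\phi_j'(z)\phi_j'(w)}{(\phi_j(z)-\phi_j(w))^2}-\frac1{(z-w)^2},
\qquad
G_{\phi_i,\phi_j}(z,w)=\frac{\phi_i'(z)\phi_j'(w)}{(\phi_i(z)-\phi_j(w))^2}\quad(i\ne j)
\]
lie in $L^2(\bD\times\bD)$. It contains the operad $\CE$ of tuples which extend to
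embeddings of neighborhoods of the closed disks \cite[Section 1.3]{Mo1}. The
images may touch $\partial\bD$.

As a substitute for the particle number we use Li's standard filtration \cite{Li}.
Let $V^k$ be the span of the vectors
\[
v_1(-m_1)\cdots v_r(-m_r)\va\qquad(r\ge0,\ m_i\ge1),
\]
where the $v_i\in V$ are homogeneous and the sum of their weights is at most $k$.
Let $H^k$ be the closure of $V^k$ in $H_V$, and set
\[
\cA_V=\bigcup_{k\ge0}H^k,\qquad V\subset\cA_V\subset H_V .
\]

\begin{mainthm}[Theorem \ref{thm_algebra}, Corollary \ref{cor_Kan} and
Proposition \ref{prop_Bergman}]\label{thm_A}
Let $V$ be a simple unitary VOA. For all $\phi\in\CEh(n)$ and $k_1,\dots,k_n\ge0$,
the map \eqref{intro_rho} induces a bounded operator
\[
\rho_\phi:H^{k_1}\hot\cdots\hot H^{k_n}\longrightarrow H^{k_1+\dots+k_n},
\]
and these operators make $\cA_V$ a $\CEh$-algebra. On each $H^k$, the group
$\mathrm{PSU}(1,1)$ acts by a strongly continuous unitary representation and the
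dilations $z\mapsto rz$, $0<r<1$, act by trace class operators. The restriction to
$\CE$ has no nonzero proper closed ideal, and its left Kan extension
\[
\mathrm{Lan}_{\cA_V}:\mathrm{Mfld}_2^{\mathrm{CO}}\longrightarrow\mathrm{Ind\,Hilb}
\]
is symmetric monoidal. For $V=M(0)$ one recovers the algebra $\Sym A^2(\bD)$.
\end{mainthm}

Here $\mathrm{Mfld}_2^{\mathrm{CO}}$ is the category of germs of compact Riemannian
surfaces and conformal embeddings of \cite{Mo2}. Thus every simple unitary VOA is
a coefficient algebra for conformally flat factorization homology.

\head{0.2. Sharpness and the full Hilbert space}

The conditions defining $\CEh$ were designed for the free boson. They turn out to
be the exact conditions for every theory. One would also like to drop the
filtration from Theorem \ref{thm_A}, and this is never possible.

\begin{mainthm}[Theorem \ref{thm_maximal} and Theorem \ref{thm_unbounded}]\label{thm_B}
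Let $V\ne\C\va$ be a simple unitary VOA.
\begin{enumerate}
\item For $\phi\in\CEc(n)$, the map $\rho_\phi$ is bounded on $(V^4)^{\otimes n}$
if and only if $\phi\in\CEh(n)$.
\item There is $\phi\in\CEh(1)$ such that $\rho_\phi$ is unbounded for the norm of $H_V$.
\end{enumerate}
\end{mainthm}

Part (2) applies to $M(0)$, and it shows that the boundedness theorems of
\cite{HT1,HT2} do not extend from smooth maps to $\CEh$. In particular, Theorem
\ref{thm_A} is not a consequence of those theorems even for strongly local $V$.

Two questions are not settled here. For smooth $\phi$ we do not prove that the
norms in Theorem \ref{thm_A} are bounded independently of the $k_j$. By
\cite{HT2,HT3}, that statement is the strong locality conjecture. Likewise, we do
not claim that dilations are trace class on all of $H_V$. Secondly, our proof uses
the rationality of correlation functions and does not treat full (non-chiral) VOAs.

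\head{0.3. Wick frames on the hyperbolic disk}

For the free boson, $H^k$ is explicitly a sum of Bergman spaces. For general $V$
the products of fields satisfy unknown relations, and the main difficulty is to
bound their norms from below. We insert quasi-primary fields at points whose
mutual hyperbolic distances are at least $1$, and subtract all vacuum
contractions. Theorem \ref{thm_frame} says that these Wick products form a
continuous frame of $H^k$: every vector of $H^k$ is an $L^2$-superposition of them
with comparable norm. After this, $\rho_\phi$ can be estimated much as in
\cite{Mo1}, with connected correlation functions in place of $F$ and $G$.

The upper frame bound comes from a tree decay estimate of the kind used in cluster
expansions \cite{DIS}. The lower bound is an induction on $k$, modeled on the
geometric proofs of the HVZ theorem for many-body Schr\"odinger operators
\cite{Si}. The example in Theorem \ref{thm_B}(2) is suggested by the states of
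negative energy density studied in \cite{FH}.

Section \ref{sec_pre} collects estimates on embeddings and on correlation
functions. Section \ref{sec_frame} proves the frame theorem. Theorem \ref{thm_A} is
proved in Section \ref{sec_algebra} and Theorem \ref{thm_B} in Section
\ref{sec_sharp}.

\head{\large Notations}
\begin{itemize}
\item[$\bD,\bH$:] the unit disk and the upper half-plane.
\item[$\gamma$:] the Cayley map $\bD\to\bH$, $\gamma(z)=i(1+z)/(1-z)$.
\item[$\dist$:] the hyperbolic distance on $\bD$, of curvature $-1$.
\item[$\nu$:] the invariant measure $(1-|z|^2)^{-2}d^2z$.
\item[$A^2$:] the square-integrable holomorphic functions, for the measure $d^2z/\pi$.
\item[$S_f$:] the Schwarzian derivative of $f$.
\item[$\hot$:] the Hilbert space tensor product. Inner products are antilinear on the left.
\item[$M$:] a positive constant, which may change from line to line.
\end{itemize}

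\section{Preliminary}\label{sec_pre}

Section \ref{sec_dist} concerns the geometry of $\CEh$. Section \ref{sec_voa}
recalls the facts on unitary VOAs that we need. Section \ref{sec_conn} proves a
bound for connected correlation functions.

\subsection{Distortion of Hilbert--Schmidt embeddings}\label{sec_dist}

We regard $\phi\in\CEc(n)$ as one map on the disjoint union $\bD_1\sqcup\dots\sqcup\bD_n$
of $n$ copies of $\bD$. Two points are \emph{separated} if they lie in different
copies or if $\dist(z,w)\ge1$. For points in the same copy put
\[
\tau(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar zw|^2}=\cosh^{-2}\frac{\dist(z,w)}2 ,
\]
and for points in different copies put $\tau(z,w)=(1-|z|^2)(1-|w|^2)$. Set
\[
\delta_\phi(z)=(1-|z|^2)|\phi'(z)|,\qquad
\kappa_\phi(z,w)=\frac{\sqrt{\delta_\phi(z)\delta_\phi(w)}}{|\phi(z)-\phi(w)|}.
\]
The function $\kappa_\phi$ is unchanged when $\phi$ is followed by a M\"obius map.
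The next lemma is a variant of Goluzin's distortion inequalities
\cite[Chapter 3]{Po1}.

\begin{lem}\label{lem_kappa}
For $\phi\in\CEh(n)$ and $\ep>0$ there is $M$ such that
$\kappa_\phi^2\le M\tau^{1-\ep}$ on separated pairs.
\end{lem}
\begin{proof}
The functional $f\mapsto\int_w^zf$ on $A^2(\bD)$ has squared norm
$\sum_{l\ge1}|z^l-w^l|^2/l=-\log\tau(z,w)$. Approximating $P\in A^2(\bD^2)$ by a
polynomial, we obtain
\[
\Bigl|\int_w^z\!\int_{w'}^{z'}P\Bigr|\le M-\ep\log\tau(z,w)-\ep\log\tau(z',w').
\]
Take $P=F_{\phi_j}=\partial_z\partial_w\log\frac{\phi_j(z)-\phi_j(w)}{z-w}$ and
$(z',w')=(z,w)$. This gives
\[
\frac{|\phi_j'(z)\phi_j'(w)|\,|z-w|^2}{|\phi_j(z)-\phi_j(w)|^2}\le M\tau(z,w)^{-2\ep}.
\]
Since $(1-|z|^2)(1-|w|^2)/|z-w|^2=\tau/(1-\tau)$, we get
$\kappa_\phi^2\le M\tau^{1-2\ep}$ for separated points of one copy. Putting $w=0$
and using Schwarz's lemma, we also get $|\phi_j'(z)|\le M(1-|z|^2)^{-2\ep}$.

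Now take $P=G_{\phi_i,\phi_j}=\partial_z\partial_w\log(\phi_i(z)-\phi_j(w))$ and
integrate from $0$ to $z$ and from $0$ to $w$. The quantities
$|\phi_i(z)-\phi_j(0)|$ and $|\phi_i(0)-\phi_j(w)|$ are bounded below, so
$|\phi_i(z)-\phi_j(w)|\ge\tau(z,w)^\ep/M$. Thus $\kappa_\phi^2\le M\tau^{1-4\ep}$
for points of different copies. As $\ep$ is arbitrary, the lemma follows.
\end{proof}

Let $f$ be a bounded univalent function on $\bD$. Put $\sigma_f=(1-|z|^2)^2|S_f|$,
and let $\Gamma_f$ be the Grunsky matrix, defined by
$F_f=\sum_{l,m\ge1}(\Gamma_f)_{lm}\sqrt{lm}\,z^{l-1}w^{m-1}$. We use four known facts.
\begin{enumerate}
\item[(a)] If $\sup\sigma_f<2$, then $f(\bD)$ is a quasidisk \cite{AW}.
\item[(b)] If $\sigma_f\to0$ as $|z|\to1$, then $f$ extends continuously to
$\overline\bD$. If moreover $f(\bD)$ is a Jordan domain, then it is a quasidisk
\cite[Theorems 3 and 4]{GP}.
\item[(c)] If $f(\bD)$ is a quasidisk, then $\norm{\Gamma_f}<1$ \cite[Section 9.4]{Po1},
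and $\Gamma_f$ is Hilbert--Schmidt if and only if $\sigma_f\in L^2(\nu)$ \cite{TT,Sh}.
\item[(d)] For a quasidisk $\Omega$ there is $M$ such that, for $p\in\partial\Omega$ and
small $r$, the set $\Omega\cap\{|z-p|<r\}$ contains a disk of radius $r/M$
\cite[Chapter 5]{Po2}.
\end{enumerate}

\begin{prop}\label{prop_HS}
A tuple $\phi\in\CEc(n)$ lies in $\CEh(n)$ if and only if
\begin{enumerate}
\item[(i)] $\sigma_{\phi_j}\in L^2(\nu)$ for every $j$, and
\item[(ii)] $\kappa_\phi(z,w)\to0$ whenever $z,w$ tend to two distinct points of
$\partial\bD_1\sqcup\dots\sqcup\partial\bD_n$.
\end{enumerate}
In this case $\norm{\Gamma_{\phi_j}}<1$ for every $j$.
\end{prop}
\begin{proof}
Let $\phi\in\CEh(n)$. Then (ii) follows from Lemma \ref{lem_kappa}. We have
$S_{\phi_j}(z)=6F_{\phi_j}(z,z)$, and Cauchy--Schwarz on Taylor coefficients gives
$\int|P(z,z)|^2(1-|z|^2)^2d^2z\le M\norm P^2$ for $P\in A^2(\bD^2)$. This gives (i).

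Assume (i) and (ii). By the mean value inequality $\sigma_{\phi_j}\to0$ at the
boundary, so $\phi$ extends continuously by (b). Suppose that distinct boundary
points $\zeta_1,\zeta_2$ have the same image $p$. Let $U_i$ be a small disk
internally tangent to the unit circle at $\zeta_i$. By the Schwarz--Pick lemma and
(a), $\phi(U_i)$ is a quasidisk, with $p$ on its boundary. By (d) and Schwarz's
lemma, for small $r$ there are $z_i\in U_i$ with $|\phi(z_i)-p|<r$ and
$\delta_\phi(z_i)\ge r/M$. Then $\kappa_\phi(z_1,z_2)\ge1/(2M)$, while
$z_i\to\zeta_i$ as $r\to0$. This contradicts (ii).

Hence the images are Jordan domains with disjoint closures. By (b) and (c),
$F_{\phi_j}\in L^2$ and $\norm{\Gamma_{\phi_j}}<1$. Finally,
$|G_{\phi_i,\phi_j}|\le M|\phi_i'(z)\phi_j'(w)|$, which is square-integrable.
\end{proof}

\subsection{Unitary vertex operator algebras and insertions}\label{sec_voa}

Throughout, $V=\bigoplus_{N\ge0}V_N$ is a simple unitary VOA with conformal vector
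$\omega$, central charge $c$ and PCT involution $\theta$. Then $V_0=\C\va$, and $V$
is spanned by the vectors $L(-1)^ja$ with $a$ quasi-primary \cite{CKLW}.

The filtration $V^k$ has the following properties \cite[Section 4]{Li}. We have
$V^0=\C\va$ and $V_k\subset V^k$. For $u\in V^k$ and $v\in V^l$,
\begin{equation}\label{eq_Li}
u(m)v\in V^{k+l}\quad(m\in\mathbb Z),\qquad u(m)v\in V^{k+l-1}\quad(m\ge0),
\end{equation}
and the product $u(-1)v$ makes $\bigoplus_kV^k/V^{k-1}$ a commutative associative
algebra. In the definition of $V^k$ it suffices to take the $v_i$ quasi-primary of
positive weight. In particular $\dim(V^k\cap V_N)$ grows polynomially in $N$.

A \emph{family} is a finite set $A=\{(v_i,z_i)\}$ with $v_i\in V$ and distinct
$z_i\in\C$. Its weight $\wt A$ is the least sum $\sum d_i$ with
$v_i\in\bigoplus_{N\le d_i}V_N$. Let $\Phi_N(A)\in V_N$ be the weight $N$ component
of $Y(v_1,z_1)\cdots Y(v_r,z_r)\va$, continued as a rational function of the points
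\cite{FHL}. It lies in $V^{\wt A}$. The correlation function is
$Z(A)=(\va,\Phi_0(A))$. We put $\bar A=\{(\theta v_i,\bar z_i)\}$, so that
$Z(\bar A)=\overline{Z(A)}$.

A coordinate change $f(t)=\lambda\exp(\sum_{m\ge1}c_mt^{m+1}\partial_t)t$ acts on
$V$ by $\cR(f)=\lambda^{L(0)}\exp(\sum_{m\geq1}c_mL(m))$, and $\cR$ is a group
homomorphism \cite{Hu1,FB}. For $\phi$ univalent near $z$ put
\[
\phi_*(v,z)=\bigl(\cR(t\mapsto\phi(z+t)-\phi(z))\,v,\ \phi(z)\bigr).
\]
This is functorial in $\phi$ and does not raise the weight. For example,
\begin{equation}\label{eq_T}
\phi_*(\omega,z)=\bigl(\phi'(z)^2\omega+\tfrac c{12}S_\phi(z)\va,\ \phi(z)\bigr).
\end{equation}

The following facts are standard; see \cite{FHL} and \cite[Section 3]{HT3}. The
function $Z$ is M\"obius invariant. For a family in $\bD$, the sum
$\Phi(A)=\sum_N\Phi_N(A)$ converges in $H_V$ and is holomorphic in the points. The
invariance of the inner product, transported to $\bH$, reads
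\begin{equation}\label{eq_inner}
(\Phi(B),\Phi(A))=Z(\overline{\gamma_*B}\cup\gamma_*A).
\end{equation}
The operators $L(0),L(\pm1)$ integrate to a strongly continuous unitary
representation $U$ of $\mathrm{PSU}(1,1)$ with $U(g)\Phi(A)=\Phi(g_*A)$. The space
$H^k$ is the closed span of the $\Phi(A)$ with $\wt A\le k$, so $U$ preserves it.

The map \eqref{intro_rho} is defined by
\[
\rho_\phi(v_1,\dots,v_n)=\Phi\bigl(\phi_{1*}(v_1,0),\dots,\phi_{n*}(v_n,0)\bigr).
\]
For families $A_1,\dots,A_n$ in $\bD$, write $A=\bigsqcup_jA_j$ and
$\phi_*A=\bigcup_j\phi_{j*}A_j$. For $\phi\in\CEc(n)$ and $u\in V$ we have the sewing
identity
\begin{equation}\label{eq_sew}
(u,\Phi(\phi_*A))=\sum_{N_1,\dots,N_n}\bigl(u,\rho_\phi(\Phi_{N_1}(A_1),\dots,\Phi_{N_n}(A_n))\bigr),
\end{equation}
which converges absolutely and locally uniformly in the points. Indeed, push $A_j$
forward by $z\mapsto t_jz$. The left side is then holomorphic for $0<|t_j|<1+\ep$.
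For small $t_j$, associativity and Huang's change of coordinate formula
\cite{Hu1,FB} identify its Laurent series with the right side, with each term
multiplied by $\prod t_j^{N_j}$.

\subsection{Connected correlation functions and Wick products}\label{sec_conn}

Functions of families are multiplied by
$(f*g)(A)=\sum_{S\subset A}f(S)g(A\setminus S)$. Define the \emph{connected
correlation function} $C$ and the \emph{Wick product} $W$ by
\[
C=\log_*Z,\qquad W=\Phi*Z^{-1}.
\]
Thus $Z(A)=\sum_\pi\prod_{\beta\in\pi}C(\beta)$, summed over the partitions of $A$.
Both $C$ and $W$ are multilinear in the vectors, and $C(A)=0$ if $A$ has at least
two elements and one of its vectors is $\va$. Also $W(A)\perp\va$ for
$A\neq\emptyset$. Dividing \eqref{eq_inner} by $Z$ in each argument removes the
blocks that lie on one side. Hence
\begin{equation}\label{eq_Gram}
(W(B),W(A))=\sum_\pi\prod_{\beta\in\pi}C(\beta),
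\end{equation}
where $\pi$ runs over the partitions of $\overline{\gamma_*B}\cup\gamma_*A$ in which
every block meets both parts.

\begin{lem}\label{lem_cluster}
Let $r\ge2$, and let $v_1,\dots,v_r$ be homogeneous of weights $d_i\ge1$. There is
$M$ such that, for all distinct $z_i\in\C$ and with $\ell_i=\min_{j\ne i}|z_i-z_j|$,
\[
|C(\{(v_i,z_i)\})|\le M\,\Sigma\prod_i\ell_i^{1-d_i},\qquad
\Sigma=\sum_{\sigma}\prod_i|z_i-z_{\sigma(i)}|^{-1}.
\]
Here $\sigma$ runs over the $r$-cycles.
\end{lem}
\begin{proof}
For $r=2$, $C$ is a multiple of $(z_1-z_2)^{-d_1-d_2}$. Let $r\ge3$, and relabel so
that $\ell=|z_1-z_2|$ is the least distance. Define
\[
(Df)(A)=\sum_{(v_j,z_j)\in A}\ \sum_{m\ge0}(z_1-z_j)^{-m-1}
f\bigl(A\text{ with $v_j$ replaced by }v_1(m)v_j\bigr).
\]
This is a derivation for $*$. The commutator formula gives the Ward identity
$Z(\{(v_1,z_1)\}\cup\cdot\,)=DZ$. The left side equals
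$C(\{(v_1,z_1)\}\cup\cdot\,)*Z$ and the right side equals $DC*Z$. So
$C(\{(v_1,z_1)\}\cup\cdot\,)=DC$.

Let $\Sigma'$ be the cycle sum for $z_2,\dots,z_r$. Inserting $1$ after $2$ in a
cycle and using $|z_1-z_l|\le2|z_2-z_l|$ shows $\Sigma'\le2\ell\Sigma$. The term
$(j,m)$ of $DC$ vanishes unless $d'=d_1+d_j-m-1\ge1$. Deleting $z_1$ does not
decrease any $\ell_i$, so by induction this term is at most
\[
M|z_1-z_j|^{-m-1}\ell_j^{1-d'}\cdot\ell\,\Sigma\prod_{i\ne1,j}\ell_i^{1-d_i}.
\]
Since $|z_1-z_j|\ge\ell_j\ge\ell=\ell_1$, we have
$|z_1-z_j|^{-m-1}\ell_j^{1-d'}\ell\le\ell_j^{1-d_1-d_j}\ell\le\ell_j^{1-d_j}\ell_1^{1-d_1}$.
\end{proof}

\section{Wick frames}\label{sec_frame}

In this section we show that $H^k$ is a quotient of an $L^2$-space of
configurations. The upper bound is proved in Section \ref{sec_upper}, and the
lower bound in Sections \ref{sec_top} and \ref{sec_lower}.

\subsection{The upper bound}\label{sec_upper}

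Fix an orthonormal basis of the quasi-primary vectors of each positive weight. A
\emph{configuration} is a family $\{((1-|z_i|^2)^{d_i}a_i,z_i)\}$, where $a_i$ is a
basis vector of weight $d_i$ and the points $z_i\in\bD$ are pairwise separated. Let
$\cC_k$ be the set of configurations of weight at most $k$. They have at most $k$
points and finitely many possible labels $a_i$. On $r$-point configurations we use
the measure $\frac1{r!}(\text{counting}\times\nu)^r$. It satisfies
\begin{equation}\label{eq_split}
\int\sum_{S\subset A}g(S,A\setminus S)\,dA=\iint g(S,S')\,dS\,dS',
\end{equation}
where $g(S,S')$ is taken to be $0$ unless $S\cup S'\in\cC_k$. Put $\cL_k=L^2(\cC_k)$.
We view $\cC_{k_1}\times\dots\times\cC_{k_n}$ as a set of configurations in
$\bD_1\sqcup\dots\sqcup\bD_n$. For $\phi\in\CEh(n)$ and compactly supported
$f\in\cL_{k_1}\hot\cdots\hot\cL_{k_n}$, set
\[
\Pi^\phi f=\int f(A)\,W(\phi_*A)\,dA\in H^{k_1+\dots+k_n}.
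\]
For $\phi=\mathrm{id}_\bD$ we write $\Pi:\cL_k\to H^k$. An element of
$\mathrm{PSU}(1,1)$ pushes a configuration to a configuration, up to a phase. So
this group acts unitarily on $\cL_k$, and $\Pi$ is equivariant.

\begin{lem}\label{lem_tree}
Let $s>\frac12$. For a tree with vertex set $I\sqcup J$, consider the function
$t=\prod_{\text{edges }e}\tau(e)^s$ on $(\bD_1\sqcup\dots\sqcup\bD_n)^{I\sqcup J}$.
\begin{enumerate}
\item If $I,J\ne\emptyset$, then $t$ is the kernel of a bounded operator
$L^2(\nu^I)\to L^2(\nu^J)$.
\item $t$ is square-integrable on the set where the points are not all in one copy.
\end{enumerate}
\end{lem}
\begin{proof}
Put $h(z)=(1-|z|^2)^{1/2}$. Then
\[
\int\tau(z,w)^{2s}d\nu(w)\le M,\qquad\int\tau(z,w)^sh(w)\,d\nu(w)\le Mh(z).
\]
Within one copy, the first bound follows from M\"obius invariance and the second is
the Forelli--Rudin estimate \cite[Theorem 1.7]{HKZ}. Between different copies both
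are immediate.

(1) Root the tree at an edge $\{x,y\}$ with $x\in I$ and $y\in J$. For any other
vertex $v$, let $e_v$ be its edge toward the root. Then $t=t_1t_2$, where
\[
t_1^2=\tau(z_x,z_y)^s\frac{h(z_y)}{h(z_x)}\prod_{v\in J\setminus\{y\}}\tau(e_v)^{2s},\qquad
t_2^2=\tau(z_x,z_y)^s\frac{h(z_x)}{h(z_y)}\prod_{v\in I\setminus\{x\}}\tau(e_v)^{2s}.
\]
Integrating from the leaves to the root gives $\int t_1^2\,d\nu^J\le M$ and
$\int t_2^2\,d\nu^I\le M$. Now apply Cauchy--Schwarz.

(2) Root the tree at an edge joining different copies. On that edge $\tau^{2s}$ is
integrable in both variables, and the other vertices are integrated as before.
\end{proof}

\begin{lem}\label{lem_block}
For $\phi\in\CEh(n)$ and $k\ge1$ there are $s>\frac12$ and $M$ with the following
property. Let $A,B$ be configurations in $\bD_1\sqcup\dots\sqcup\bD_n$ of weight at
most $k$, and let $\beta\subset\overline{\gamma_*\phi_*B}\cup\gamma_*\phi_*A$ have at
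least two elements. Then
\[
|C(\beta)|\le M\sum_{\text{trees on }\beta}\ \prod_{\text{edges }e}\tau(e)^s,
\]
where $\tau$ is evaluated at the original points of $A$ and $B$.
\end{lem}
\begin{proof}
Put $\varphi=\gamma\circ\phi$ and $\delta=\delta_\varphi$. The push-forward of
$((1-|z|^2)^{L(0)}a,z)$ is $(\delta(z)^{L(0)}\cR(f)a,\varphi(z))$, where
\[
f(t)=\bigl(\varphi(z+(1-|z|^2)t)-\varphi(z)\bigr)/\delta(z).
\]
This function is univalent on $|t|<\frac12$ with $f(0)=0$ and $|f'(0)|=1$. Each of
its Taylor coefficients is therefore universally bounded, and $\cR(f)a$ stays in a
bounded subset of $\bigoplus_{N\le k}V_N$.

Let $p_1,\dots,p_r$ be the points of $\beta$ and $\delta_1,\dots,\delta_r$ the
corresponding values of $\delta$. By Koebe's theorem, $\varphi$ maps the hyperbolic
ball of radius $1$ about $z$ onto a set containing the disk of radius $\delta(z)/M$
about $\varphi(z)$. That set contains no other $p_i$. So $\delta_i\le M\ell_i$, and
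Lemma \ref{lem_cluster} gives
\[
|C(\beta)|\le M\sum_\sigma\prod_i\frac{\sqrt{\delta_i\delta_{\sigma(i)}}}{|p_i-p_{\sigma(i)}|}.
\]
Each factor is at most $M\tau^{(1-\ep)/2}$. For two points on the same side this is
Lemma \ref{lem_kappa}. For points on opposite sides that come from separated $z,w$,
use in addition $|\varphi(z)-\overline{\varphi(w)}|\ge|\varphi(z)-\varphi(w)|$. If
$z,w$ are not separated, the factor is bounded above and $\tau$ is bounded below.

Delete from the cycle an edge with the least $\tau$. That value is at most the
geometric mean of the other $r-1$. So the product over the cycle is at most
$M\prod\tau(e)^{(1-\ep)r/(2r-2)}$, taken over the remaining path. Since $r\le2k$ and
$\tau\le1$, we may take $s=(1-\ep)k/(2k-1)$, which exceeds $\frac12$ for small $\ep$.
\end{proof}

\begin{prop}\label{prop_upper}
For $\phi\in\CEh(n)$, the operator $\Pi^\phi$ is bounded. The vectors $W(A)$,
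$A\in\cC_k$, are bounded in norm.
\end{prop}
\begin{proof}
By \eqref{eq_Gram} and Lemma \ref{lem_block}, the kernel $(W(\phi_*B),W(\phi_*A))$ is
dominated by a finite sum of tensor products of kernels as in Lemma
\ref{lem_tree}(1). The second claim follows from the same bound and $\tau\le1$.
\end{proof}

\subsection{The top layer of the filtration}\label{sec_top}

Let $k\ge1$ and $E_k=H^k\ominus H^{k-1}$. For $w\in E_k\cap V_N$ put $\hat w=\Pi^*w\in\cL_k$,
so that $\hat w(A)=(W(A),w)$. This vanishes if $\wt A<k$. If $\wt A=k$, then
$W(A)\equiv\Phi(A)$ modulo $H^{k-1}$, and by \eqref{eq_Li} only negative modes
contribute. Hence
\begin{equation}\label{eq_poly}
\overline{\hat w(A)}=p(z_1,\dots,z_r)\prod_i(1-|z_i|^2)^{d_i},\qquad
p=\Bigl(w,\prod_ie^{z_iL(-1)}a_i\Bigr),
\end{equation}
with the product taken in $\bigoplus_lV^l/V^{l-1}$. For each choice of labels, $p$ is
a homogeneous polynomial of degree $N-k$. The coefficients of the products in
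\eqref{eq_poly} span $V^k/V^{k-1}$, so $\hat w\ne0$ if $w\ne0$.

\begin{lem}\label{lem_diag}
We have $\int_{\bD^r}|p|^2\prod_i(1-|z_i|^2)^{2d_i}d\nu^r\le M\norm{\hat w}^2$, with $M$
depending only on $k$.
\end{lem}
\begin{proof}
Let $q$ be holomorphic on $\bD$, and fix at most $r$ balls of hyperbolic radius $1$.
Consider the annuli with radii $4m$ and $4m+1$, $1\le m\le r$, concentric with one
of the balls. Each other ball meets at most one of them, so some annulus misses all
the balls. Move the center to $0$. Since the circular means of $|q|^2$ increase,
the integral of $|q|^2(1-|z|^2)^{2d}d\nu$ over the ball is at most $M$ times that
over the annulus. So the integral over $\bD$ is at most $M$ times that over the
complement of the balls.

Let $X_i\subset\bD^r$ be the set where each of $z_1,\dots,z_i$ is separated from all
other points. Applying the above in the variable $z_i$ bounds the integral over
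$X_{i-1}$ by $M$ times that over $X_i$. The integral over $X_r$ is at most
$r!\norm{\hat w}^2$.
\end{proof}

\begin{lem}\label{lem_spread}
For each $D>0$ there are $M$ and $\eta<1$ such that every quasi-primary
$w\in E_k\cap V_N$ satisfies
$\int_{\diam A\le D}|\hat w(A)|^2dA\le M\eta^N\norm{\hat w}^2$.
\end{lem}
\begin{proof}
As $L(1)w=0$, the polynomial $p$ is translation invariant. Points of hyperbolic
diameter at most $D$ lie in a Euclidean disk of radius $t=\tanh(D/2)$. Fix
$t<t'<1$. By translation invariance, homogeneity and Lemma \ref{lem_diag}, at such
points
\[
|p|\le(t/t')^{N-k}\max_{|z_i|\le t'}|p|\le M(t/t')^{N-k}\norm{\hat w}.
\]
The measures $(1-|z|^2)^{2d_i}\nu$ are finite, which proves the claim.
\end{proof}

Let $\cC^{(2)}$ be the set of pairs $(A,B)$ of nonempty configurations with
$\wt A+\wt B\le k$. The points of $A$ need not be separated from those of $B$. Let
$\Pi^{(2)}$ be the restriction of $\Pi\otimes\Pi$ to $L^2(\cC^{(2)})$, and put
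$K=\Pi^*\Pi$ and $K^{(2)}=\Pi^{(2)*}\Pi^{(2)}$. Define
$\Delta:\cL_k\to L^2(\cC^{(2)})$ by $\Delta f(A,B)=f(A\cup B)$ if $A\cup B$ is a
configuration, and by $0$ otherwise. It is bounded by \eqref{eq_split}.

\begin{lem}\label{lem_coproduct}
For $w\in E_k\cap V_N$ there is $\tilde w$ in the range of $\Pi^{(2)*}$ such that
$\norm{\tilde w}\le M\norm{\hat w}$ and $\tilde w(A,B)=\Delta\hat w(A,B)$ whenever
$\dist(A,B)\ge1$. The constant depends only on $k$.
\end{lem}
\begin{proof}
Let $i+j=k$ with $i,j\ge1$. The bilinear form $(w,u(-1)v)$ on $V^i\times V^j$ vanishes
if $u\in V^{i-1}$ or $v\in V^{j-1}$. It also vanishes on homogeneous pairs whose
weights do not add up to $N$. So it equals $(\xi_{ij},u\otimes v)$ for some
$\xi_{ij}\in E_i\otimes E_j$. Put $\tilde w=\Pi^{(2)*}\sum\xi_{ij}$. Then
$\tilde w(A,B)=0$ if $\wt A+\wt B<k$. Otherwise $\tilde w(A,B)$ is given by formula
\eqref{eq_poly} for $A\cup B$. The norm bound follows from Lemma \ref{lem_diag}.
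\end{proof}

\subsection{The lower bound}\label{sec_lower}

For $R>1$ let $\chi_R$ be the function on $\cC^{(2)}$ which is $0$ for
$\dist(A,B)\le R$, is $1$ for $\dist(A,B)\ge2R$, and is affine in $\dist(A,B)$ in between.

\begin{lem}\label{lem_factor}
We have $\norm{K^{(2)}\chi_R\Delta-\chi_R\Delta K}\to0$ as $R\to\infty$.
\end{lem}
\begin{proof}
Let $K_\ell$ be the kernel obtained from \eqref{eq_Gram} by keeping only the
partitions whose blocks all have hyperbolic diameter at most $\ell$, measured at the
original points. Let $K_\ell^{(2)}$ be the compression of $K_\ell\otimes K_\ell$ to
$L^2(\cC^{(2)})$. A tree on a block of larger diameter has an edge longer than
$\ell/(2k)$. Lowering $s$ slightly in Lemma \ref{lem_block} therefore shows that
$K_\ell\to K$ and $K_\ell^{(2)}\to K^{(2)}$ in norm. The absolute values of these
kernels define operators bounded uniformly in $\ell$.

If $K_\ell(A,A')\ne0$, each point of either configuration is within $\ell$ of the
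other configuration. So $\dist(A,B)$ and $\dist(A',B')$ differ by at most $2\ell$ on
the support of the kernel of $K^{(2)}_\ell$. Hence
$\norm{[K_\ell^{(2)},\chi_R]}\le M\ell/R$.

If $\dist(A,B)>\ell\ge1$, no block meets both $A$ and $B$. Therefore
\[
K_\ell(A\cup B,X)=\sum_{X=A'\sqcup B'}K_\ell(A,A')K_\ell(B,B'),
\]
and only nonempty $A',B'$ contribute. By \eqref{eq_split},
$\chi_R\Delta K_\ell=\chi_RK_\ell^{(2)}\Delta$ for $R>\ell$. Let $R\to\infty$ and
then $\ell\to\infty$.
\end{proof}

\begin{thm}\label{thm_frame}
For every $k\ge0$, the bounded operator $\Pi:\cL_k\to H^k$ is surjective.
\end{thm}
\begin{proof}
We use induction on $k$. The case $k=0$ is clear, since $W(\emptyset)=\va$. Let $P$
be the projection onto $E_k$. As $\Pi\cL_{k-1}=H^{k-1}$, it suffices to show that the
positive operator $P\Pi\Pi^*P$ is invertible on $E_k$.

This operator commutes with $U$. So $E_k$ has an orthogonal basis of eigenvectors
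$L(-1)^jw$, with $w$ a homogeneous quasi-primary eigenvector and the eigenvalue
independent of $j$. The eigenvalues are positive because $\hat w\ne0$. Suppose they
accumulate at $0$. Since each $V_N$ is finite-dimensional, we obtain quasi-primary
$w_m\in E_k$ with weights tending to infinity and
\[
\norm{\hat w_m}=1,\qquad P\Pi\hat w_m\to0 .
\]
By induction and the open mapping theorem, there is a bounded sequence
$f_m'\in\cL_{k-1}$ with $\Pi f_m'=(1-P)\Pi\hat w_m$. The sequence $f_m=\hat w_m-f_m'$
is bounded, and $Kf_m\to0$.

For $i<k$, the induction hypothesis shows that $\Pi$ maps the functions in $\cL_i$
vanishing at $\emptyset$ onto $E_1\oplus\dots\oplus E_i$. So the range of $\Pi^{(2)}$
is the closed subspace
\[
\bigoplus_{i,j\ge1,\ i+j\le k}E_i\hot E_j .
\]
Hence $K^{(2)}$ has closed range, equal to that of $\Pi^{(2)*}$. By Lemma
\ref{lem_coproduct}, $\tilde w_m=K^{(2)}g_m$ for a bounded sequence $g_m$.

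The function $\hat w_m$ is supported in weight $k$, and $f'_m$ in lower weights. Thus
\[
\int\chi_R|\Delta\hat w_m|^2=(\Delta\hat w_m,\chi_R\Delta f_m)
=(\tilde w_m,\chi_R\Delta f_m)=(g_m,K^{(2)}\chi_R\Delta f_m).
\]
By Lemma \ref{lem_factor} we can fix $R$ so that, for all $m$, the last expression
is within $\frac12$ of $(g_m,\chi_R\Delta Kf_m)$. The latter tends to $0$, so
$\limsup_m\int\chi_R|\Delta\hat w_m|^2\le\frac12$.

On the other hand, a configuration with at most $k$ points and diameter greater than
$2kR$ splits into two nonempty parts at distance at least $2R$. By \eqref{eq_split}
and Lemma \ref{lem_spread},
\[
\int\chi_R|\Delta\hat w_m|^2\ge\int_{\diam A>2kR}|\hat w_m(A)|^2dA\longrightarrow1 .
\]
This is a contradiction.
\end{proof}

\section{Conformally flat 2-disk algebra on the completion}\label{sec_algebra}

In this section we prove Theorem \ref{thm_A}. Section \ref{sec_cocycle} treats the
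change of Wick ordering under an embedding, Section \ref{sec_construct} constructs
the operations, and Section \ref{sec_Bergman} compares them with those of \cite{Mo1}.

\subsection{The contraction function}\label{sec_cocycle}

Let $\phi\in\CEc(n)$. For $A=\bigsqcup_jA_j$, put $Z^0(A)=\prod_jZ(A_j)$, and write
$Z^\phi,C^\phi,\Phi^\phi,W^\phi$ for the values of $Z,C,\Phi,W$ at $\phi_*A$. Define
\[
\Xi_\phi=Z^\phi*(Z^0)^{-1}.
\]
Then $W^\phi*\Xi_\phi=\Phi^\phi*(Z^0)^{-1}$. Multiplying \eqref{eq_sew} by
$(Z^0)^{-1}$ gives, for $u\in V$,
\begin{equation}\label{eq_reorder}
\bigl(u,(W^\phi*\Xi_\phi)(A)\bigr)=\sum_{N_1,\dots,N_n}
\bigl(u,\rho_\phi(W_{N_1}(A_1),\dots,W_{N_n}(A_n))\bigr),
\end{equation}
where $W_N$ is the weight $N$ component of $W$. For $u=\va$ the left side is $\Xi_\phi(A)$.

The determinant in the next proof is well known; compare \cite{Ne,TT}.

\begin{lem}\label{lem_coherent}
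For $\phi\in\CEh(1)$ there is $\psi\in H_V$ with $(\va,\rho_\phi v)=(\psi,v)$ for all $v\in V$.
\end{lem}
\begin{proof}
Write $\cR(\phi-\phi(0))=\lambda^{L(0)}\exp(\sum c_mL(m))$. The functional is the
pairing with the formal vector $\psi=\exp(\sum\bar c_mL(-m))\va$. The squared norm of
its weight $N$ component is $q_N(c)$, where $q_N$ is a polynomial depending only on
$\phi$.

For $V=M(0)$, generated by the current $h$, Wick's theorem and \eqref{eq_reorder} give
\[
\psi=\exp\Bigl(\frac12\sum_{l,m}\overline{\Gamma_{lm}}\,\frac{h(-l)h(-m)}{\sqrt{lm}}\Bigr)\va,
\qquad\Gamma=\Gamma_\phi .
\]
By Proposition \ref{prop_HS}, $\Gamma$ is Hilbert--Schmidt with $\norm\Gamma<1$. With
$D_t=\mathrm{diag}(t,t^2,\dots)$, the formula for the norm of a Gaussian vector gives
\[
\sum_Nq_N(1)t^N=Q(t):=\det(1-\overline\Gamma D_t\Gamma D_t)^{-1/2}.
\]
The function $\log Q$ is holomorphic and bounded on $|t|<1$.

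Tensor powers of $M(0)$ show that $\sum q_N(c)t^N=Q(t)^c$ for positive integers $c$.
The coefficients on both sides are polynomials in $c$, so this holds for every $c$.
For the central charge of $V$ the coefficients are nonnegative, and $Q^c$ is bounded
on $|t|<1$. Hence $\sum q_N(c)<\infty$.
\end{proof}

\begin{prop}\label{prop_Xi}
For $\phi\in\CEh(n)$, the function $\Xi_\phi$ lies in $L^2(\cC_{k_1}\times\dots\times\cC_{k_n})$.
\end{prop}
\begin{proof}
By \eqref{eq_split}, a $*$-product of $L^2$-functions is in $L^2$. In bounded weight,
$\log_*$ and $\exp_*$ are polynomials. So $\Xi_\phi\in L^2$ if and only if
$\log_*\Xi_\phi\in L^2$.

For $n=1$, Lemma \ref{lem_coherent} and \eqref{eq_reorder} give
$\Xi_\phi(A)=(\psi,W(A))$. This is the complex conjugate of $\Pi^*\psi$, so it is in
$L^2$ by Proposition \ref{prop_upper}.

For general $n$, the function $\log_*\Xi_\phi$ equals $\log_*\Xi_{\phi_j}$ on
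configurations in the single copy $\bD_j$. On all other configurations it equals
$C^\phi$, which is in $L^2$ there by Lemma \ref{lem_block} and Lemma \ref{lem_tree}(2).
\end{proof}

\subsection{Construction of the operations}\label{sec_construct}

\begin{thm}\label{thm_algebra}
For $\phi\in\CEh(n)$, the restriction of $\rho_\phi$ to
$V^{k_1}\otimes\dots\otimes V^{k_n}$ extends to a bounded operator
$H^{k_1}\hot\cdots\hot H^{k_n}\to H^{k_1+\dots+k_n}$. The extensions satisfy
\begin{equation}\label{eq_push}
\rho_\phi(\Phi(A_1),\dots,\Phi(A_n))=\Phi(\phi_{1*}A_1\cup\dots\cup\phi_{n*}A_n),
\end{equation}
and they make $\cA_V$ a $\CEh$-algebra with unit $\va$.
\end{thm}
\begin{proof}
For compactly supported $f\in\cL_{k_1}\hot\cdots\hot\cL_{k_n}$ put
$Tf=\int f(A)(W^\phi*\Xi_\phi)(A)\,dA$. By \eqref{eq_split},
\[
Tf=\Pi^\phi f',\qquad f'(S)=\int f(S\cup S')\,\Xi_\phi(S')\,dS',
\]
where $f$ is extended by zero. Cauchy--Schwarz gives
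$\norm{f'}\le M\norm{\Xi_\phi}\norm f$. By Propositions \ref{prop_upper} and
\ref{prop_Xi}, $T$ extends to a bounded operator with values in $H^{k_1+\dots+k_n}$.

Consider the subspace of those $f$ on which the rotations of the $j$-th disk act with
weight $N_j$, for every $j$. The operator $\Pi^{\otimes n}$ maps it into the
finite-dimensional space $V_{N_1}\otimes\dots\otimes V_{N_n}$. If such an $f$ has
compact support, we may integrate \eqref{eq_reorder} term by term against it. Only
one term survives, and we get
\[
Tf=\rho_\phi(\Pi^{\otimes n}f).
\]
By density and continuity this holds on the whole subspace.

By Theorem \ref{thm_frame}, $\Lambda_k=\Pi^*(\Pi\Pi^*)^{-1}:H^k\to\cL_k$ is a bounded
right inverse of $\Pi$, and it commutes with rotations. Therefore
\[
\rho_\phi=T\circ(\Lambda_{k_1}\otimes\dots\otimes\Lambda_{k_n})
\quad\text{on }V^{k_1}\otimes\dots\otimes V^{k_n}.
\]
This proves boundedness. The extensions for different $k_j$ agree by continuity.

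The sum $\sum_N\Phi_N(A_j)$ converges in $H^{\wt A_j}$, so \eqref{eq_sew} gives
\eqref{eq_push}. It suffices to check the operad axioms on inputs from $V$.
Compatibility with composition, including arity zero, follows from \eqref{eq_push}
and the functoriality of push-forward. Equivariance under permutations is the
symmetry of $\Phi$, and $\rho_{\mathrm{id}}$ is the identity.
\end{proof}

In the terminology of \cite{Mo2}, the $H^k$ form a Hilbert space filtration of $\cA_V$.
A \emph{closed ideal} is a subspace $I$ such that each $I\cap H^k$ is closed and the
value of an operation lies in $I$ whenever one of its inputs does. For
$B_{\zeta,r}(z)=rz+\zeta$ and $(B_{\zeta,r},B_{0,s})\in\CE(2)$, the definition of
$\rho$ gives
\begin{equation}\label{eq_Y}
\rho_{(B_{\zeta,r},B_{0,s})}(a,b)=Y(r^{L(0)}a,\zeta)s^{L(0)}b\qquad(a,b\in V).
\end{equation}

\begin{cor}\label{cor_Kan}
On each $H^k$ we have $\rho_g=U(g)$ for $g\in\mathrm{PSU}(1,1)$, and
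$\rho_{B_{0,r}}=r^{L(0)}$ is trace class for $0<r<1$. The $\CE$-algebra $\cA_V$ has no
nonzero proper closed ideal. It defines a symmetric monoidal functor
$\mathrm{Disk}_2^{\mathrm{CO}}\to\mathrm{Ind\,Hilb}$ whose left Kan extension to
$\mathrm{Mfld}_2^{\mathrm{CO}}$ is symmetric monoidal.
\end{cor}
\begin{proof}
The first claims follow from \eqref{eq_push} and the polynomial growth of
$\dim(V^k\cap V_N)$. The last claim holds for every $\CE$-algebra with a Hilbert
space filtration, by \cite[Theorem 3.5]{Mo2}.

Let $I\ne0$ be a closed ideal. Averaging over rotations shows that $I$ contains the
homogeneous components of its elements. So it contains a nonzero $v\in V_N$. By
invariance and positivity of the inner product, there is $a\in V$ with
$(\va,Y(a,\frac12)v)\ne0$. By \eqref{eq_Y}, $Y(a,\frac12)v\in I$, and so $\va\in I$.
Taking $a=\va$ in \eqref{eq_Y} gives $V\subset I$. Hence $I=\cA_V$.
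\end{proof}

\subsection{Relation with the Bergman space}\label{sec_Bergman}

\begin{prop}\label{prop_Bergman}
The isometry $\Psi$ of \cite[Section 3.2]{Mo1} extends to an isomorphism of filtered
$\CEh$-algebras from $\cA_{M(0)}$ to $\Sym A^2(\bD)$ with its normalized operations.
\end{prop}
\begin{proof}
For $V=M(0)$, the space $V^k$ consists of the vectors with at most $k$ particles. So
$\Psi$ maps $H^k$ onto $\bigoplus_{p\le k}\Sym^pA^2(\bD)$. It sends
$W((h,z_1),\dots,(h,z_p))$ to $\sqrt{p!}$ times the symmetrization of
$\bigotimes_i(1-z_i\zeta)^{-2}$, where $\zeta$ is the variable of $A^2(\bD)$. These
vectors span a dense subspace of each step of the filtration.

By \eqref{eq_reorder}, $\rho_\phi$ acts on such Wick products by $W^\phi*\Xi_\phi$.
By Wick's theorem, $\log_*\Xi_\phi$ is supported on pairs of currents, where it
equals $F_{\phi_j}$ or $G_{\phi_i,\phi_j}$. Thus $\rho_\phi$ contracts pairs by these
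kernels and pushes the remaining points forward. This is the definition of the
operations in \cite[Section 2.3]{Mo1}.
\end{proof}

\section{Sharpness}\label{sec_sharp}

In this section we prove Theorem \ref{thm_B}. We assume $V\ne\C\va$, so that
$c=2\norm\omega^2>0$. Both proofs use only insertions of $\omega$.

\subsection{Maximality of the operad}

\begin{thm}\label{thm_maximal}
Let $\phi\in\CEc(n)$. If the functional $(\va,\rho_\phi(\cdot))$ is bounded on
$(V^4)^{\otimes n}$, then $\phi\in\CEh(n)$.
\end{thm}
\begin{proof}
Let $\psi\in(H^4)^{\hat\otimes n}$ represent the functional. By \eqref{eq_reorder},
$\Xi_\phi(A)=(\psi,\bigotimes_jW(A_j))$ when $\wt A\le4$. Put
$x_z=((1-|z|^2)^2\omega,z)$. By \eqref{eq_T},
$|\Xi_\phi(x_z)|=\frac c{12}\sigma_{\phi_j}(z)$ for $z\in\bD_j$. So Proposition
\ref{prop_upper} gives condition (i) of Proposition \ref{prop_HS}.

Let $z,w$ tend to distinct boundary points. The vectors $W(x_z)$, $W(x_w)$ and, for
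points in one copy, $W(x_z,x_w)$ are bounded by Proposition \ref{prop_upper}. They
tend weakly to $0$, because the pairing of a Wick product of $\omega$'s with
$u\in V$ is a rational function with poles only at coincident points. Hence
\[
\log_*\Xi_\phi(x_z,x_w)=\Xi_\phi(x_z,x_w)-\Xi_\phi(x_z)\Xi_\phi(x_w)\longrightarrow0 .
\]
The left side is $C^\phi(x_z,x_w)$ for points in different copies, and
$C^\phi(x_z,x_w)-C(x_z,x_w)$ for points in one copy. We have
$|C^\phi(x_z,x_w)|=\frac c2\kappa_\phi(z,w)^4$ and
$|C(x_z,x_w)|=\frac c2(\tau/(1-\tau))^2\to0$. This proves (ii).
\end{proof}

Together with Theorem \ref{thm_algebra}, this gives Theorem \ref{thm_B}(1).

\subsection{Unboundedness on the Hilbert space completion}

\begin{thm}\label{thm_unbounded}
There is $\phi\in\CEh(1)$, depending only on $c$, such that $\rho_\phi$ is unbounded
on $V$ for the norm of $H_V$.
\end{thm}
\begin{proof}
We work on $\bH$. For a family $A$ in $\bH$ put
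$n(A)=Z(\bar A\cup A)=\norm{\Phi(\gamma^{-1}_*A)}^2$. We will find a univalent
$\varphi:\bH\to\bH$ with $F_\varphi\in L^2(\bH^2)$ and families $A_m$ with
$n(\varphi_*A_m)/n(A_m)\to\infty$. The $L^2$-norm of $F$ is M\"obius invariant, so
$\phi=\gamma^{-1}\varphi\gamma$ lies in $\CEh(1)$. By \eqref{eq_push}, $\rho_\phi$ is
then unbounded on $\cA_V$, and hence on $V$.

\emph{One bump.} Put $f_\ep(z)=z-\ep/(z+i)$ and $y=(\va+t\omega,i)$ with $t>0$. By
\eqref{eq_T},
\[
q(\ep):=n(f_{\ep*}y)=\Bigl|1+\frac{ct}{12}S_{f_\ep}(i)\Bigr|^2
+\frac{ct^2}{32}\,\frac{|f_\ep'(i)|^4}{(\operatorname{Im}f_\ep(i))^4}.
\]
Since $S_{f_\ep}(i)=\frac38\ep+O(\ep^2)$, we have $q'(0)=\frac{ct}{16}+O(t^2)$. Fix $t$
so small that $q'(0)>0$. Then there are $b,\ep_0>0$ with $q(\ep)\ge(1+b\ep)q(0)$ for
$0\le\ep\le\ep_0$.

\emph{The map.} Let $\ep_j=\ep_0/j$, and let $x_j$ be real numbers with
$x_{j+1}\ge x_j+1$. Put
\[
u_j(z)=\frac1{z-x_j+i},\qquad\varphi(z)=z-\sum_{j\geq1}\ep_ju_j(z).
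\]
We have $\sum|u_j|^2\le M$ on $\bH$, with $M$ independent of the $x_j$. So the series
converges uniformly, and $\varphi(\bH)\subset\bH$ because $\operatorname{Im}u_j<0$.
Moreover
\[
\frac{\varphi(z)-\varphi(w)}{z-w}=1+D(z,w),\qquad D=\sum_j\ep_ju_j(z)u_j(w).
\]
After decreasing $\ep_0$ we have $|D|\le\frac12$. Thus $\varphi$ is univalent, and
$|F_\varphi|\le2|D_{zw}|+4|D_zD_w|$.

The functions $u_j^2$ are Bergman kernels of $\bH$, so
$|(u_j^2,u_l^2)|\le M(1+|j-l|)^{-2}$. For $j\neq l$ we have
$|u_ju_l|\le(|u_j|+|u_l|)/|x_j-x_l|$. Hence $\norm{u_j^2u_l}_{L^2}\le M(1+|j-l|)^{-1}$
for all $j,l$. Expanding $D_{zw}$ and $D_zD_w$, we find
\[
\norm{D_{zw}}_{L^2}^2+\norm{D_zD_w}_{L^2}\le M\sum_{j,l}\frac{\ep_j\ep_l}{(1+|j-l|)^2}
\le M\sum_j\ep_j^2<\infty .
\]
So $F_\varphi\in L^2(\bH^2)$ for every choice of the $x_j$.

\emph{The choice of the $x_j$.} Let $\varphi_l$ be the $l$-th partial sum of $\varphi$,
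and let $A_m$ consist of the translates of $y$ by $x_1,\dots,x_m$. Put
$r_{l,m}=n(\varphi_{l*}A_m)/n(A_m)$, so that $r_{0,0}=1$. Fix $x_1,\dots,x_{l-1}$ and
let $x_l\to\infty$. Then $\varphi_l\to\varphi_{l-1}$ and
$\varphi_l(\cdot+x_l)-x_l\to f_{\ep_l}$, locally uniformly. By Lemma
\ref{lem_cluster}, the connected correlation functions linking the new insertion or
its reflection to the old ones tend to $0$. Hence
\[
r_{l,m}\to r_{l-1,m}\quad(m<l),\qquad r_{l,l}\to r_{l-1,l-1}\,q(\ep_l)/q(0).
\]
We can therefore choose the $x_l$ inductively so that
$r_{l,m}>\frac12\prod_{j\le m}(1+b\ep_j)$ for all $m\le l$. Letting $l\to\infty$ gives
\[
\frac{n(\varphi_*A_m)}{n(A_m)}\ge\frac12\prod_{j\le m}\Bigl(1+\frac{b\ep_0}j\Bigr),
\]
which tends to infinity with $m$.
\end{proof}

\end{document}
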